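\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cac}{\mathcal{C}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\tcu}{\widetilde{\mathcal{U}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\gd}{\delta}
\newcommand{\Prod}{\operatorname{prod}}

\title{Buildings via covering spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Building, Coxeter group, covering space}
\subjclass[2020]{20E42, 20F55, 51E24, 57M07}

\begin{document}

\begin{abstract}
Davis' theorem on buildings constructed via covering spaces is deduced from the fact that a loop without backtracking in a graph is not null-homotopic.
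\end{abstract}

\maketitle

\section*{Introduction}

A building $\cac'$ of type $(W',S)$ becomes a space $\cu(\cac',K)$ once each chamber is replaced by a copy of a model $K$. Davis \cite{dex} takes for $K$ the model belonging to a different Coxeter system $(W,S)$, obtained from $(W',S)$ by raising some entries of the Coxeter matrix to $\infty$. His main result \cite[Thm.~2.5]{dex} is that the chambers of the universal cover of $\cu(\cac',K)$ form a building $\cac$ of type $(W,S)$. More generally, he allows several generators of $W$ to lie over one generator of $W'$. Free products, graph products and square products of buildings are defined in this way (see also Gibbins \cite{gibbins}).

I know of two earlier arguments.
\begin{itemize}
\item
Davis defines the Weyl distance on $\cac$ by lifting a retraction of $\cac'$ onto $W'$. In general the resulting function is not a Weyl distance (Example~\ref{ex:retraction}), so this definition has to be replaced. (All references to \cite{dex} are to the arXiv version. I have not checked the argument in the printed one.)
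\item
As Davis remarks, the result also follows from the local approach of Tits \cite[Cor.~3]{tits81}: the universal $2$-cover of a chamber system of Coxeter type is a building if the same is true of its residues of rank $3$. The proof of that much more general theorem first reduces self-homotopies of reduced words to rank $3$. It then assembles homotopy classes of reduced galleries into a new chamber system and shows that this is a $2$-cover (see Ronan \cite[Chs.~2 and 4]{ronan}).
\end{itemize}

This note gives a direct proof (Theorem~\ref{t:main}) in which none of those steps occurs. It is enough to show that no reduced gallery in $\cac$ closes up. Suppose that only one entry, $m(s,t)$, has been changed. Cut a reduced gallery into pieces which alternately avoid $s$ and $t$. A single piece cannot detect the change, so it is still reduced in $\cac'$. This forces the pieces to trace out a path without backtracking in a certain graph of residues, and so the gallery cannot be a null-homotopic loop. For the general case, change one entry at a time and let the building from the previous stage play the role of $\cac'$.

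Besides elementary covering space theory, the proof uses only the solution of the word problem for Coxeter groups and the description of Weyl distance by galleries. Both are recalled in \S\ref{s:basic}. We do not need to know that buildings or Davis complexes are simply connected, and there is no restriction on thickness or rank.

The graph in question is the analog for buildings of the Bass--Serre tree of the splitting $W=W_{S-\{s\}}*_{W_{S-\{s,t\}}}W_{S-\{t\}}$, and its use is modeled on the normal form for amalgams (cf Serre \cite{serre}). Haglund--Paulin \cite{hp} used such trees to decompose and to construct buildings; theirs is the closest earlier method that I know. Lemma~\ref{l:criterion} is a variant of the gallery criteria of Tits \cite{tits81} (cf Ronan \cite[Ch.~4]{ronan} and Norledge \cite[\S6]{norledge}), and its manipulations with flips also appear in \cite{dex}. The contribution here is the induction on changed entries, which makes these two simple tools sufficient.

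\section{Basic definitions}\label{s:basic}

\subsection{Coxeter groups}\label{ss:cox}
Let $(W,S)$ be a Coxeter system with matrix $(m(s,t))$ and length function $l$. The product of the letters of a word $\bs$ is written $w(\bs)$, and $\bs$ is \emph{reduced} if it has $l(w(\bs))$ letters. For $s\ne t$ with $m(s,t)<\infty$, let $\Prod(s,t)$ be the reduced word $(s,t,s,\dots)$ with $m(s,t)$ letters. A \emph{flip} exchanges a subword $\Prod(s,t)$ for $\Prod(t,s)$.

\medskip\noindent
\textbf{The word theorem}\ \ (Tits \cite{tits69}, Abramenko--Brown \cite[\S2.3.3]{ab}.)
\emph{Any two reduced words for the same element are related by flips. A word fails to be reduced exactly when flips can produce two equal consecutive letters in it.}
\medskip

In particular, whether a word is reduced depends only on the entries of the Coxeter matrix indexed by its letters.

\subsection{Buildings}
A \emph{chamber system} over $S$ is a set $\cac$ with one partition into \emph{$s$-panels} for each $s\in S$. Distinct chambers of an $s$-panel are \emph{$s$-adjacent}. A \emph{gallery of type} $(s_1,\dots,s_k)$ is a sequence $(C_0,\dots,C_k)$ in which $C_{j-1}$ and $C_j$ are $s_j$-adjacent; the type is part of the data. The gallery \emph{uses} the letters $s_j$. It is \emph{reduced} if its type is, and it is a \emph{circuit} if $k>0$ and $C_0=C_k$. For $T\subset S$, the \emph{$T$-residue} of $C$ consists of the chambers reached from $C$ by galleries using only letters of $T$. We call $\cac$ \emph{connected} if it is a single $S$-residue.

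\begin{definition}
A \emph{building of type} $(W,S)$ is a nonempty set $\cac$ with a \emph{Weyl distance}, that is, a map $\gd:\cac\times\cac\to W$ satisfying the following whenever $s\in S$ and $w=\gd(C,D)$.
\begin{enumerate}[\bfseries ({WD}1)]
\item $w=1$ exactly when $C=D$.
\item Each $E$ with $\gd(E,C)=s$ has $\gd(E,D)\in\{sw,w\}$, and the value is $sw$ when $l(sw)>l(w)$.
\item Some $E$ with $\gd(E,C)=s$ has $\gd(E,D)=sw$.
\end{enumerate}
\end{definition}

A building is a chamber system, with $s$-adjacency given by $\gd(C,D)=s$. It has the following standard properties.
\begin{enumerate}[\bfseries ({B}1)]
\item Panels have at least two chambers. For a reduced word $\bs$, the equation $\gd(C,D)=w(\bs)$ is equivalent to the existence of a gallery of type $\bs$ from $C$ to $D$.
\item A reduced gallery with both ends in one $T$-residue uses only letters of $T$. In particular (take $T=\emptyset$), there are no reduced circuits.
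\end{enumerate}
Property (B1) is the gallery form of the definition (see \cite[Prop.~5.23]{ab}). In (B2), the distance between the ends lies in $\langle T\rangle$ by (WD2). By the word theorem, every reduced word for such an element has its letters in $T$.

\subsection{Geometric realizations}
Let $L$ be a simplicial complex with vertex set $S$. Its simplices, regarded as subsets of $S$, together with $\emptyset$, form a poset $\cs(L)$. Let $K=K(L)$ be its order complex: there is a vertex $v_T$ for each $T\in\cs(L)$ and a simplex for each chain $T_0\subset\dots\subset T_k$. For $x$ interior to this simplex, set $S(x):=T_0$. Write $v_s$ for $v_{\{s\}}$. The complex $K$ is a cone with apex $v_\emptyset$. The subcomplexes $K_{\le T}$ and $K_{\ge T}$, spanned by the subsets and by the supersets of $T$, are cones with apex $v_T$.

For a chamber system $\cac$ over $S$, the simplicial complex $\cu(\cac,K)$ is the quotient of $\cac\times K$ in which $[C,x]=[D,x]$ when $C$ and $D$ lie in one $S(x)$-residue. A gallery determines an edge path in it: a step of type $s$ from $C$ to $D$ runs from $[C,v_\emptyset]$ through $[C,v_s]=[D,v_s]$ to $[D,v_\emptyset]$.

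\section{The universal cover is a building}

\subsection{The construction}\label{ss:construction}
As in Davis \cite[\S2.1]{dex}, the data are:
\begin{itemize}
\item a building $\cac'$ of type $(W',S')$, with Coxeter matrix $m'$,
\item a simplicial complex $L$ with vertex set $S$,
\item a surjection $f:S\to S'$ which maps each simplex of $L$ injectively onto a set generating a finite subgroup of $W'$.
\end{itemize}
Let $(W,S)$ be the Coxeter system whose matrix is given, for $s\neq t$, by
\[
m(s,t):=
\begin{cases}
m'(f(s),f(t)), &\text{if $\{s,t\}$ is an edge of $L$,}\\
\infty, &\text{if it is not.}
\end{cases}
\]
Thus, the edges of $L$ are precisely the pairs with $m(s,t)<\infty$.

Put $K:=K(L)$. Let $\cu=\cu(\cac',K)$ be the quotient of $\cac'\times K$ in which $[C',x]=[D',x]$ when $C'$ and $D'$ lie in one $f(S(x))$-residue. It is connected because $f$ is onto. Regard $\cac'$ as a subset of $\cu$ via $C'\mapsto[C',v_\emptyset]$. Let $p:\tcu\to\cu$ be the universal cover, and put
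\[
\cac:=p^{-1}(\cac').
\]
For $C\in\cac$, let $\iota_C:K\to\tcu$ be the lift of $x\mapsto[p(C),x]$ with $\iota_C(v_\emptyset)=C$. Make $\cac$ a chamber system over $S$ by putting $C$ and $D$ in the same $s$-panel when $\iota_C(v_s)=\iota_D(v_s)$. By (b) below, this says that the two copies of $K$ share the mirror $K_{\ge\{s\}}$.

\begin{lemma}\label{l:local}
\textup{(a)} For $T\in\cs(L)$, the map $p$ takes each $T$-residue of $\cac$ bijectively onto an $f(T)$-residue of $\cac'$, matching $s$-panels with $f(s)$-panels for $s\in T$.

\textup{(b)} The formula $[C,x]\mapsto\iota_C(x)$ defines an isomorphism $\cu(\cac,K)\to\tcu$, and $\cac$ is connected.
\end{lemma}

\begin{proof}
Let $R$ be an $f(T)$-residue of $\cac'$. The image $Z$ of $R\times K_{\le T}$ in $\cu$ is a cone, whose apex is the image of $R\times\{v_T\}$. So $p^{-1}(Z)$ is a disjoint union of copies of $Z$. If $p(C)\in R$, the copy containing $C$ contains $\iota_C(v_s)$ for all $s\in T$, and its apex is $\iota_C(v_T)$. Hence, the elements of $\cac$ in one copy form a $T$-residue, isomorphic to $R$. This proves (a). It also shows that $\iota_C(v_T)=\iota_D(v_T)$ exactly when $C$ and $D$ lie in one $T$-residue.

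The images of the $\iota_C$ cover $\tcu$. An equality $\iota_C(x)=\iota_D(y)$ requires that $x=y$ and that $p(C)$, $p(D)$ lie in one $f(T)$-residue, where $T=S(x)$. Under these conditions $\iota_C$ and $\iota_D$ lift the same map on the connected set $K_{\ge T}$, so they agree at $x$ if and only if they agree at $v_T$. Thus, the formula in (b) defines a simplicial bijection. Distinct $S$-residues give disjoint subcomplexes of the connected complex $\tcu$, so there is only one.
\end{proof}

\subsection{Recognizing a building}

\begin{lemma}\label{l:criterion}
Let $(W,S)$ be a Coxeter system and $\cac$ a connected chamber system over $S$. Assume that
\begin{enumerate}[\upshape (a)]
\item panels have at least two chambers,
\item chambers joined by a gallery of type $\Prod(s,t)$ are also joined by one of type $\Prod(t,s)$,
\item there are no reduced circuits.
\end{enumerate}
Then $\cac$ is the chamber system of a building of type $(W,S)$, in which $\gd(C,D)=w(\bs)$ for the type $\bs$ of any reduced gallery from $C$ to $D$.
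\end{lemma}

\begin{proof}
Write $C\xrightarrow{w}D$ if some reduced word for $w$ is the type of a gallery from $C$ to $D$. By (b), the type of a gallery can be flipped while its ends are kept fixed. A gallery with two consecutive steps of the same type can be shortened, since the chambers involved share a panel. So the word theorem has two consequences. First, shortest galleries are reduced; hence, for any $C$ and $D$ there is a $w$ with $C\xrightarrow{w}D$. Second, every reduced word for such a $w$ is the type of a gallery from $C$ to $D$. It follows that, if $C\xrightarrow{w}D$ and $s\in S$, then one of the following holds:
\begin{enumerate}[\upshape (i)]
\item $l(sw)>l(w)$, and $E\xrightarrow{sw}D$ for every $E$ which is $s$-adjacent to $C$;
\item $l(sw)<l(w)$, and $F\xrightarrow{sw}D$ for some $F$ which is $s$-adjacent to $C$, while $E\xrightarrow{w}D$ for every other $E$ which is $s$-adjacent to $C$.
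\end{enumerate}
For (i), put $E$ in front of the gallery. For (ii), choose the gallery $(C,F,\dots,D)$ so that its type starts with $s$, and either delete $C$ or replace it by $E$.

We claim that $C\xrightarrow{v}D$ and $C\xrightarrow{w}D$ imply $v=w$, and argue by induction on $l(v)$. For $v=1$ this is (c). Otherwise, choose $s$ with $l(sv)<l(v)$ and, by (ii), a chamber $E$ which is $s$-adjacent to $C$ with $E\xrightarrow{sv}D$. Now apply (i) or (ii) to $w$. By induction, either $sv=sw$, or else $sv=w$ and $l(sw)<l(w)$. The latter would give $l(v)<l(sv)$. So $v=w$.

Thus, $\gd$ is well defined. Clearly, it satisfies (WD1) and takes the value $s$ precisely on $s$-adjacent pairs. Statements (i) and (ii) give (WD2) and, together with (a), they give (WD3).
\end{proof}

\subsection{Changing one entry at a time}
Return to the data of \S\ref{ss:construction}. Call a pair $\{s,t\}\subset S$ \emph{changed} if $m(s,t)\ne m'(f(s),f(t))$. Such a pair is not an edge of $L$.

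\begin{lemma}\label{l:step}
Suppose that $S$ is finite and that some pair is changed. Then there are a changed pair $\{s,t\}$, data $(\cac',L_1,f_1)$ with fewer changed pairs, and a simplicial map $g:L\to L_1$ with $f=f_1\circ g$, such that the Coxeter matrix $m_1$ of the new data satisfies
\begin{equation}\label{e:step}
m_1(g(a),g(b))=m(a,b)\quad\text{whenever }\{a,b\}\ne\{s,t\}.
\end{equation}
\end{lemma}

\begin{proof}
If some changed pair has $f(s)\ne f(t)$, add the edge $\{s,t\}$ to $L$ and let $g$ be the inclusion. This is allowed, since $m'(f(s),f(t))<\infty$.

Otherwise, take any changed pair, so that $f(s)=f(t)$. Let $g$ identify $s$ with $t$, and let $L_1$ consist of the images of the simplices of $L$. For $a\notin\{s,t\}$ we have $m(s,a)=m(t,a)$: both are $\infty$ if $f(a)=f(s)$, and both are $m'(f(s),f(a))$ if not. So $s$ and $t$ have the same neighbors in $L$, which gives \eqref{e:step}.

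In both cases, each changed pair of $L_1$ is the image of a changed pair of $L$ other than $\{s,t\}$.
\end{proof}

\begin{theorem}[Davis]\label{t:main}
The chamber system $\cac$ is a building of type $(W,S)$. Its Weyl distance is given by $\gd(C,D)=w(\bs)$, where $\bs$ is the type of any reduced gallery from $C$ to $D$. Its realization $\cu(\cac,K(L))$ is isomorphic to $\tcu$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:local}(b) gives the last sentence and shows that $\cac$ is connected. Conditions (a) and (b) of Lemma~\ref{l:criterion} follow from (B1) for $\cac'$ and from Lemma~\ref{l:local}(a), applied to the vertices and edges of $L$. It remains to show that $\cac$ has no reduced circuit.

Assume first that $S$ is finite, and use induction on the number of changed pairs. If there are none, $p$ takes reduced circuits to reduced circuits, and (B2) applies. Otherwise, take $s$, $t$ and $g:L\to L_1$ from Lemma~\ref{l:step}, and put $I:=S-\{s,t\}$. Let $\cu_1$, $\tcu_1$ and $\cac_1$ be constructed from the new data. By induction, $\cac_1$ is a building.

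\medskip\noindent
\textbf{Step 1: galleries which avoid $s$ or $t$.}
Extend $g$ to a simplicial map $K\to K(L_1)$ by $v_T\mapsto v_{g(T)}$. The map $\cu\to\cu_1$ given by $[C',x]\mapsto[C',g(x)]$ lifts to a map $\psi:\tcu\to\tcu_1$, and $\psi\circ\iota_C=\iota_{\psi(C)}\circ g$ by uniqueness of lifts. So $\psi$ takes $a$-panels of $\cac$ into $g(a)$-panels of $\cac_1$. It is injective on each panel, because the projection to $\cac'$ is. Hence, it takes galleries to galleries. By \eqref{e:step} and \S\ref{ss:cox}, a reduced gallery which does not use both $s$ and $t$ has a reduced image. Since $g^{-1}(g(T))=T$ for $T\subset I$, property (B2) of $\cac_1$ yields:
\begin{itemize}
\item[$(*)$]
\emph{If a reduced gallery in $\cac$ does not use both $s$ and $t$, and its ends lie in one $T$-residue with $T\subset I$, then it uses only letters of $T$.}
\end{itemize}

\medskip\noindent
\textbf{Step 2: a path without backtracking.}
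Let $\Gamma$ be the graph whose vertex set is the disjoint union of the sets of residues of $\cac$ of types $I$, $I\cup\{s\}$ and $I\cup\{t\}$, and in which each $I$-residue is joined to the two residues of the other types containing it. No simplex of $L$ contains both $s$ and $t$. So there is a simplicial map
\[
h:\tcu=\cu(\cac,K)\to\Gamma,\qquad [C,v_T]\mapsto\text{the $(I\cup T)$-residue of $C$}.
\]

Suppose $\bC$ is a reduced circuit in $\cac$. By $(*)$ with $T=\emptyset$, it uses both $s$ and $t$. Cut it into consecutive galleries $\bC_1,\dots,\bC_n$, each using exactly one of these two letters, with the letter alternating from one piece to the next. Let $R_{i-1}$ and $R_i$ be the $I$-residues of the first and last chambers of $\bC_i$. Each piece is reduced, so $(*)$ with $T=I$ gives $R_{i-1}\neq R_i$. The piece $\bC_i$ stays in one residue $Q_i$, of type $I\cup\{s\}$ if it uses $s$ and of type $I\cup\{t\}$ if it uses $t$. Therefore, $h$ maps its edge path into the closed star of $Q_i$, which is a tree. It follows that the image of $\bC$ is homotopic, with ends fixed, to the closed edge path
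\[
R_0,\ Q_1,\ R_1,\ Q_2,\ \dots,\ Q_n,\ R_n.
\]
This path never backtracks, since $R_{i-1}\ne R_i$ and since $Q_i$ and $Q_{i+1}$ have different types. So it is not null-homotopic in $\Gamma$. But $\bC$ is a loop in the simply connected space $\tcu$, a contradiction. This proves the theorem for finite $S$.

\medskip
If $S$ is infinite, project a reduced circuit and a null-homotopy of it to $\cu$. By compactness, they lie in $\cu(R,K(L_J))$, where $L_J$ is the full subcomplex on some finite $J\subset S$ and $R$ is an $f(J)$-residue of $\cac'$ (and hence a building). The loop then lifts to a reduced circuit in the universal cover of this subspace, which the finite case excludes.
\end{proof}

\section{The lifted retraction}

In \cite[(2.3)]{dex} the distance from $C\in\cac$ is defined differently. Let $\gd'$ be the Weyl distance of $\cac'$, and let $r:\cu\to\cu(W',K)$ be the map $[D',x]\mapsto[\gd'(p(C),D'),x]$. Lift $r\circ p$ to a map $r_C$ from $\tcu$ to the covering space $\cu(W,K)$ of $\cu(W',K)$, with $r_C(C)=1$. The proposed distance from $C$ to $D$ is $r_C(D)$, and \cite[Lemma~2.4]{dex} asserts that it obeys the formula in Theorem~\ref{t:main}. However, a gallery which is reduced for $W$ need not be reduced for $W'$, and then $r$ may fold it.

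\begin{example}\label{ex:retraction}
Let $W'=(\mathbf{Z}/2)^2$, with generators $s$ and $t$. Let $\cac'=\{0,1,2\}^2$, where a step of type $s$ alters the first coordinate and a step of type $t$ alters the second. Let $L$ consist of the two points $s$, $t$, and let $f$ be the identity. Then $W$ is infinite dihedral and $\tcu$ is a tree. The circuit
\[
(0,0),\ (1,0),\ (1,1),\ (2,1),\ (2,0),\ (0,0)
\]
has type $(s,t,s,t,s)$. It lifts to a path without backtracking in $\tcu$, from a chamber $C$ to a chamber $D\ne C$. Its image under $r$ visits $1,\,s,\,st,\,st,\,s,\,1$: the edge path runs out to $[st,v_s]$ and then retraces itself. So $r_C(D)=1$, and (WD1) fails. The Weyl distance from $C$ to $D$ is $ststs$.
\end{example}

\begin{Remark}
Nothing is lost by the change of definition. By (WD2), a Weyl distance which takes the value $s$ on all $s$-adjacent pairs must obey the formula in Theorem~\ref{t:main}. The function $(C,D)\mapsto r_C(D)$ does take these values on adjacent pairs. So whenever it is a Weyl distance, it is the one constructed here.
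\end{Remark}

\end{document}
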